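\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Weak approximation over prescribed extensions]{Weak approximation with Brauer--Manin obstruction over the ground field and over no larger number field}
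\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weak approximation, Brauer--Manin obstruction, extension of the ground field}

\begin{abstract}
Over every number field $K$ we construct a smooth projective $3$-fold with a rational point which satisfies weak approximation with Brauer--Manin obstruction, off the archimedean places, over $K$ and over no other finite extension of $K$. The result is unconditional. More generally, the extensions over which the property holds can be made to be exactly those of degree at most $d$, or exactly the members of any given finite family closed under subextensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $K$. Manin observed that global reciprocity confines the closure of $X(K)$ in the adelic space $X(\A_K)$ to the set $X(\A_K)^{\Br}$ of points orthogonal to $\Br(X)$. Given a finite set $T$ of places, one says that $X$ satisfies \emph{weak approximation with Brauer--Manin obstruction off $T$} when $X(K)$ is dense in the projection of $X(\A_K)^{\Br}$ to $\prod_{v\notin T}X(K_v)$. The smaller \'etale-Brauer--Manin set $X(\A_K)^{\et,\Br}$ gives a weaker property of the same kind. The usual choice for $T$ is the set $\infty_K$ of archimedean places.

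These properties make sense over each finite extension of $K$, which leads to the following question, cf.\ \cite[\S5.3]{Liang}.

\begin{ques}\label{question}
Suppose that $X(K)\neq\emptyset$. What can be the family of finite extensions $L|K$ such that $X_L$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_L$?
\end{ques}

For curves and for rationally connected varieties, conjectures of M.~Stoll \cite[Conjecture 9.1]{Stoll} and J.-L.~Colliot-Th\'el\`ene predict that the family contains every $L$. Y.~Liang \cite{Liang} constructed, for each $K$, a $3$-fold for which it contains $K$ and omits one suitably chosen quadratic extension. H.~Wu then showed that the omitted field can be any nontrivial extension given in advance, first for $3$-folds \cite{Wu1} and then for surfaces \cite{Wu2,Wu3}. For general $K$ these results assume Stoll's conjecture. Moreover, the variety is built for one extension, and the failure comes from a Brauer class or a point of a base curve which appears over that extension. The related problem of deciding over which extensions a Brauer--Manin obstruction persists is studied in \cite{Viray,BCS}.

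\medskip
\textbf{Main results.}
We show, without any conjecture, that a single $3$-fold can lose the property over all proper finite extensions at once.

\begin{thm}\label{onlyK}
Let $K$ be a number field. There is a smooth projective geometrically integral $3$-fold $X$ over $K$ such that
\begin{itemize}
\item[-] $X(K)\neq\emptyset$, and $X$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_K$;
\item[-] for \emph{every} finite extension $L\neq K$ of $K$, the variety $X_L$ does not satisfy weak approximation with Brauer--Manin obstruction off $\infty_L$.
\end{itemize}
\end{thm}

This is the case $\cF=\{K\}$ of a more general answer to Question \ref{question}. Call a nonempty family $\cF$ of finite extensions of $K$ \emph{admissible} if every extension that embeds over $K$ into a member of $\cF$ belongs to $\cF$, and if one of the following holds.
\begin{itemize}
\item[(i)] The family is finite up to $K$-isomorphism.
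\item[(ii)] Its members have bounded degree, and there is a nonempty finite set $S$ of finite places of $K$ such that membership of $L$ in $\cF$ depends only on the $K_v$-algebras $L\otimes_KK_v$ for $v\in S$.
\end{itemize}
Examples are the subextensions of a given finite extension, all extensions of degree at most $d$, all extensions of degree dividing $d$, and all extensions of degree at most $d$ that are unramified at a given prime.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $\cF$ be an admissible family of extensions of a number field $K$. There is a smooth projective geometrically integral $3$-fold $X$ over $K$, with $X(K)\ne\emptyset$, such that for every finite extension $L|K$:
\begin{itemize}
\item[-] if $L\in\cF$, then $X_L$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_L$;
\item[-] if $L\notin\cF$, then $X_L$ fails weak approximation with Brauer--Manin obstruction, and even with \'etale-Brauer--Manin obstruction, off every finite set of places.
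\end{itemize}
\end{thm}

Here is the idea for Theorem \ref{onlyK}. We find a disconnected scheme $Y$ with a Brauer class whose invariants are $\{1/3,2/3\}$ at one place $v$ and $0$ elsewhere. The class obstructs $Y$ over $K$. Over an extension of degree $n$, the sum of the invariants takes all the values $n/3,\dots,2n/3$, and one of them is zero in $\Q/\Z$ as soon as $n\geq2$. To achieve this whatever the decomposition of $v$, the class has to be transcendental (\S\ref{sec-dim}). We then construct a $3$-fold mapping to a product of curves, with two nonempty fibres over $K$-points. One is a plane, and the other has the local points of $Y$. Over $K$ only the plane meets the Brauer--Manin set. Over larger fields the other fibre meets it too, and destroys the approximation property.

Several ideas are borrowed. Mapping to a base with finitely many rational points, and pulling back all \'etale covers from it, is the method of B.~Poonen \cite{Poonen}, on which \cite{Liang} also rests. Reducible fibres are used in \cite{HS,CTPS} and, to defeat weak approximation, in \cite{Wu2,Wu3}. Evaluation maps with prescribed image appear in \cite{BPP}. Our approximation of the classifying space of $\PGL_N$ follows T.~Ekedahl's version \cite{Ekedahl} of the Godeaux--Serre construction. To avoid Stoll's conjecture we take traces to an elliptic curve of rank $0$ over $\Q$. This is akin to the use of symmetric powers in \cite{Kamienny} and of Weil restrictions in \cite{Siksek}.

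\section{Preliminaries}

This section fixes notation and collects known results. The set of places of a number field $L$ is $\Omega_L$. For a proper scheme $Y$ we have $Y(\A_L)=\prod_{w\in\Omega_L}Y(L_w)$, and $pr^T$ is the projection that forgets the components in $T$. We write $pr^\infty$ for $pr^{\infty_L}$. The set $X(\A_L)^{\Br}$ is always defined by the whole group $\Br(X_L)$. A point belongs to $X(\A_L)^{\et,\Br}$ if, for every torsor over $X_L$ under a finite $L$-group, it lifts to the Brauer--Manin set of some twist of that torsor.

We use the following standard facts; see \cite{CTS} for those on Brauer groups.
\begin{itemize}
\item[(F1)] Restriction along an extension of local fields multiplies the invariant by the degree, and corestriction preserves the invariant. Hence $X(\A_L)^{\Br}$ maps into $X(\A_{L'})^{\Br}$ for every finite extension $L'|L$.
\item[(F2)] A family of central simple algebras of degree $N$ over the completions of $L$, almost all split and with invariants of sum $0$, comes from a central simple $L$-algebra of degree $N$.
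\item[(F3)] Given \'etale algebras of the same degree $r\geq1$ over finitely many completions of $L$, there is a field extension of $L$ of degree $r$ which induces them.
\item[(F4)] Let $Y$ be proper over $K$ and $\alpha\in\Br(Y)$. For almost all $u\in\Omega_K$, the class $\alpha$ vanishes on $Y(M)$ for every finite extension $M|K_u$.
\end{itemize}

The next statement is \cite[Theorem 3.11]{Stoll} applied to a Jacobian, combined with the description of the Brauer--Manin set of a curve by abelian descent; see \cite[\S\S7--8]{Stoll}.

\begin{prop}[Stoll]\label{stoll}
Let $C$ be a smooth projective geometrically integral curve of positive genus over a number field $L$, and let $Z\subset C(L)$ be finite. If $(x_w)\in C(\A_L)^{\Br}$ and $x_w\in Z$ for every finite place $w$, then $x_w$ is the same point of $Z$ for all finite $w$.
\end{prop}

We also need the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM}.

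\begin{prop}[Goresky--MacPherson]\label{lefschetz}
Let $W$ be a smooth connected locally closed subvariety of dimension $\delta\geq3$ of a complex projective space. For a general linear subspace $H$ of codimension $\delta-3$, the map $\pi_j(W\cap H)\to\pi_j(W)$ is bijective for $j\leq2$ and surjective for $j=3$.
\end{prop}

\section{Examples of obstructions over prescribed extensions}\label{sec-data}

A \emph{datum} over $K$ is a triple $(Y,F,\cA)$, where
\begin{itemize}
\item[-] $Y$ is a smooth projective $K$-scheme of dimension at most $2$, possibly disconnected, with points in all archimedean completions of $K$;
\item[-] $F$ is a nonzero finite \'etale $K$-algebra;
\item[-] $\cA$ is an Azumaya algebra of constant odd degree on $Y_F$.
\end{itemize}
Let $L|K$ be finite and $y\in Y(\A_L)$. For each field factor $L'$ of $L\otimes_KF$, the point $y$ gives an $\A_{L'}$-point $(y_{w'})$ of the $F$-scheme $Y_F$. We write $y\in Y(\A_L)^{\cA}$ if
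\[
\sum_{w'\in\Omega_{L'}}\inv_{w'}\cA(y_{w'})=0\qquad\text{for every such }L'.
\]
The datum \emph{obstructs} $L$ if $Y(\A_L)^{\cA}=\emptyset$. When $F=K^t$, the algebra $\cA$ is a $t$-tuple of algebras on $Y$, and $Y(\A_L)^{\cA}$ is the usual set of points orthogonal to them. Only $F=K$ is needed for Theorem \ref{onlyK}.

\begin{thm}\label{data}
Let $\cF$ be an admissible family. There are finitely many data over $K$ such that a finite extension $L|K$ belongs to $\cF$ if and only if each of them obstructs $L$.
\end{thm}

Throughout the section we fix an integer $d\geq1$. An extension of a completion $K_u$ is called \emph{small} if its degree is at most $d$.

\subsection{Finite schemes}

\begin{lem}\label{finite}
Let $v$ be a finite place of $K$ and let $N,t\geq1$. Consider finitely many pairs $(M_j,a_j)$, where $M_j|K_v$ is a finite extension and $a_j\in(\frac1N\Z/\Z)^t$. There are a finite \'etale $K$-scheme $Z$ and a $t$-tuple $\cA$ of Azumaya algebras of degree $N$ on $Z$ with the following properties.
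\begin{enumerate}
\item For $u\neq v$, the set $Z(K_u)$ is nonempty, and $\inv\cA$ vanishes on $Z(M)$ for every finite $M|K_u$.
\item For each $j$, some point of $Z(M_j)$ has invariant $a_j$.
\item If $M|K_v$ is small, each point of $Z(M)$ has invariant $[M:M_j]\,a_j$ for some $j$ and some $K_v$-embedding $M_j\to M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a prime $\ell>d$. By Kummer theory, $K_v(\mu_\ell)$ has an extension with Galois group $(\Z/\ell)^2$. By (F3) there is thus a finite Galois extension $K'|K$ whose decomposition group at $v$ has $(\Z/\ell)^2$ as a subquotient. This decomposition group has noncyclic Sylow $\ell$-subgroups, so it has no cyclic subgroup of index at most $d$.

Let $Z_1$ be the disjoint union of the spectra of the fixed fields of all cyclic subgroups of $\Gal(K'|K)$. It has a point in a field $M\supset K$ exactly when $\Gal(K'M|M)$ is cyclic. Hence it has no point in a small extension of $K_v$, and it has a $K_u$-point whenever $u$ is archimedean or unramified in $K'$. By (F3), choose an extension of $K$ of degree $d+1$ with only one place above $v$, in which the finitely many remaining places $u\neq v$ split completely. Let $Z_2$ be its spectrum. On $Z_1$ and $Z_2$ we take matrix algebras.

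For each $j$, choose a number field $K_j$ with $K_j\otimes_KK_v\simeq M_j\times M_j'$, where $M_j'$ is a field of degree greater than $d$ over $K_v$. By (F2) there is a $t$-tuple of central simple $K_j$-algebras of degree $N$ with invariant $a_j$ at $M_j$, $-a_j$ at $M_j'$, and $0$ elsewhere. Put $Z=Z_1\sqcup Z_2\sqcup\coprod_j\Spec K_j$. Properties (1) and (2) are clear. A point of $Z$ in a small extension of $K_v$ factors through some $M_j$, so (3) follows from (F1).
\end{proof}

\subsection{A surface}

Finite schemes let us prescribe invariants over finitely many local fields. The next proposition deals with all the others.

\begin{prop}\label{surface}
Let $N>d$ be odd, and let $v\nmid N$ be a finite place of $K$ that splits completely in $K(\mu_N)$. There are a smooth projective $K$-scheme $V$ of dimension $2$ and an Azumaya algebra $\cA$ of degree $N$ on $V$ such that
\begin{enumerate}
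\item for $u\ne v$ and $M|K_u$ small, $\inv\cA$ vanishes on $V(M)$;
\item for $M|K_v$ small, $V(M)=\emptyset$;
\item if $[M:K_v]>3d\cdot d!$, then $\inv\cA:V(M)\to\frac1N\Z/\Z$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi\in K$ be a uniformiser at $v$, and extend $v$ to $\overline{K_v}$ with $v(\pi)=1$. Let $q$ be the cardinality of the extension of degree $d!$ of the residue field of $v$. Define elements of $K(x)$ by
\[
g=1+\pi^N(x+x^{-1}),\qquad
\psi=\pi\bigl(x^{3d}+(x^q-x)^{-3d}\bigr),\qquad
h=\frac{1+\pi\psi}{1+\psi}.
\]

\emph{Construction.} Let $\Gamma$ be the smooth projective curve $z^N=g(x)$. As $g$ has simple poles at $0$ and $\infty$, the divisor of $x$ on $\Gamma$ is divisible by $N$. On $V_0=(\Gamma\times\Gamma)\otimes_KK(\mu_N)$, let $x_1,x_2$ be the two pull-backs of $x$. Consider the symbol algebra $(x_1,x_2)$ over the function field, given by
\[
\xi_1^N=x_1,\qquad \xi_2^N=x_2,\qquad \xi_1\xi_2=\zeta\xi_2\xi_1,
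\]
where $\zeta$ is a primitive $N$-th root of unity. Locally on $V_0$, the function $x_i$ is the product of a unit and of $f_i^N$ for a rational function $f_i$. The order generated by $\xi_1/f_1$ and $\xi_2/f_2$ is Azumaya and does not depend on the $f_i$. These orders glue to an Azumaya algebra $\cA_0$ of degree $N$ on $V_0$.

View $V_0$ as a $K$-scheme. By (F4), and because $N$ is odd, there is a finite set $\Sigma$ of finite places, with $v\notin\Sigma$, such that $\inv\cA_0$ vanishes on $V_0(M)$ for every finite $M|K_u$ with $u\notin\Sigma\cup\{v\}$. Choose $c\in K$ which is a uniformiser at each place of $\Sigma$ and is congruent to $1$ modulo $v$. Put $K'=K(\mu_N)[\theta]/(\theta^N-c)$. Let $\Gamma'$ be the normalisation of $\Gamma$ in the \'etale algebra $K(\Gamma)[y]/(y^N-h(x))$. We set
\[
V=(\Gamma'\times\Gamma)\otimes_KK',
\]
viewed as a $K$-scheme, and let $\cA$ be the pull-back of $\cA_0$.

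\emph{Proof of (1).} Only $u\in\Sigma$ has to be considered. If $K'$ maps to $M$, the ramification index of $M|K_u$ is a multiple of $N>d$. So $V(M)=\emptyset$ for small $M$.

\emph{Proof of (2).} Let $M|K_v$ be small and $x\in\PP^1(M)$. We claim that $\psi(x)=\infty$ or $v(\psi(x))\leq-2$. Suppose that $x$ is not a pole of $\psi$. If $v(x)<0$, then $v(x^{3d})\leq-3$, while $(x^q-x)^{-3d}$ has positive valuation. If $v(x)\geq0$, then $v(x^q-x)\geq1/d$, because the residue field of $M$ embeds into $\mathbb F_q$. In this case $(x^q-x)^{-3d}$ has valuation at most $-3$, while $x^{3d}$ is integral. This proves the claim.

It follows that $v(h(x))=1$. The normalised valuation of $h(x)$ in $M$ is therefore the ramification index of $M|K_v$, which is not divisible by $N$. Hence $\Gamma'(M)=\emptyset$.

\emph{Proof of (3).} Let $e$ and $f$ be the ramification index and the residue degree of $M|K_v$. If $e>3d$, let $a$ be a uniformiser of $M$. Then $v(\psi(a))\geq1-3d/e>0$. Otherwise $f>d!$, and we let $a$ be a unit whose reduction generates the multiplicative group of the residue field. Then $a^q-a$ is a unit, and again $v(\psi(a))>0$. In both cases $a$ has order $N$ in $M^*/M^{*N}$, and both $g(a)$ and $h(a)$ are congruent to $1$. By Hensel's lemma, $a$ is the $x$-coordinate of a point of $\Gamma'(M)$.

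Every class of $M^*/M^{*N}$ has a representative $b$ with $0\leq v(b)\leq N-1$. Then $g(b)$ is congruent to $1$, so $b$ is the $x$-coordinate of a point of $\Gamma(M)$. Finally $K'$ maps to $K_v$, by the choice of $v$ and $c$. Thus the invariant of $(a,b)$ is attained on $V(M)$ for every class $b$. The Hilbert symbol is a perfect pairing on $M^*/M^{*N}$, so the character $b\mapsto\inv(a,b)$ has order $N$ and is surjective.
\end{proof}

\subsection{Detecting the degree}

For an odd integer $N\geq3$, put
\[
J_n=\Bigl\{\frac nN,\frac{n+1}N,\dots,\frac{2n}N\Bigr\}\subset\Q/\Z .
\]
Note that $J_m+J_n=J_{m+n}$.

\begin{prop}\label{degree}
\begin{enumerate}
\item There is a datum $(Y,K,\cA)$ which obstructs a finite extension $L$ if and only if $[L:K]\leq d$.
\item There is a datum $(Z,K,\cA)$, with $Z$ finite and $\cA$ of degree $3$, which obstructs $K$ and no other extension of degree at most $d$.
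\end{enumerate}
\end{prop}

\begin{proof}
Take $N=2d+1$ for (1) and $N=3$ for (2). Choose a finite place $v\nmid N$ that splits completely in $K(\mu_N)$. Apply Lemma \ref{finite}, with $t=1$, to all pairs $(M,a)$ with $m=[M:K_v]\leq3d\cdot d!$ and $a\in J_m$. There are finitely many of them up to isomorphism. For these fields $M$, the set of invariants on $Z(M)$ contains $J_m$. It equals $J_m$ when $m\leq d$, by Lemma \ref{finite}(3) and the additivity of the sets $J_m$.

Let $[L:K]=n$. The local degrees of $L$ above $v$ add up to $n$. So for $n\le d$, the set of sums of invariants on $Z(\A_L)$ is $J_n$. When $N=3$ this set contains $0$ if and only if $n\geq2$, which proves (2).

For (1), put $Y=Z\sqcup V$ with $V$ as in Proposition \ref{surface}. For $n\leq d$ the set of sums on $Y(\A_L)$ is still $J_n$, by parts (1) and (2) of that proposition. It does not contain $0$, since $2n<N$. By part (3), the set of invariants on $Y(M)$ contains $J_{[M:K_v]}$ for every finite $M|K_v$. Hence the set of sums on $Y(\A_L)$ contains $J_n$ for every $n$. If $n>d$, the interval $[n,2n]$ contains a multiple of $N$, so $0\in J_n$.
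\end{proof}

\begin{proof}[Proof of Theorem \ref{data}]
Let $d$ bound the degrees of the members of $\cF$. Our first datum is that of Proposition \ref{degree}(1). It remains to find data which single out $\cF$ among the extensions $L$ of degree at most $d$, and we consider only such $L$ from now on.

\emph{Case (i).} Let $F_1,\dots,F_r$ represent the members of $\cF$, and let $(Z_j,F_j,\cA_j)$ be given by Proposition \ref{degree}(2) over the ground field $F_j$. Put
\[
Y=\prod_j\Res_{F_j|K}Z_j,\qquad F=\prod_jF_j .
\]
On $Y_{F_j}$, let $\cA$ be the pull-back of $\cA_j$ by the canonical map $Y_{F_j}\to Z_j$. Then $(Y,F,\cA)$ is a datum, and
\[
Y(\A_L)^{\cA}=\prod_j\prod_{L'}Z_j(\A_{L'})^{\cA_j},
\]
where $L'$ runs over the field factors of $L\otimes_KF_j$. Since $[L':F_j]\leq d$, this set is empty if and only if $L'=F_j$ for some $j$ and $L'$. This means that $L$ embeds into some $F_j$, that is, $L\in\cF$.

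\emph{Case (ii).} Call the isomorphism class of $(L\otimes_KK_v)_{v\in S}$ the \emph{type} of $L$. There are finitely many types of degree at most $d$. So it suffices to find, for each $L_0\notin\cF$ of degree at most $d$, a datum which obstructs all members of $\cF$ and no field of the type of $L_0$.

Let $S_0$ be the set of places of $L_0$ above $S$. Fix $w_0\in S_0$ and an odd $N>d$. Let $e_w\in(\frac1N\Z/\Z)^{S_0}$ have coordinate $1/N$ at $w$ and $0$ elsewhere. Put $a_w=e_w$ for $w\neq w_0$, and $a_{w_0}=-\sum_{w\neq w_0}e_w$. For each $v\in S$, apply Lemma \ref{finite} to the pairs $(L_{0,w},a_w)$ with $w|v$, and call the resulting scheme $Z_v$. Take $Y=\prod_{v\in S}Z_v$ and $F=K^{S_0}$, and let $\cA$ be the tensor product of the algebras pulled back from the factors.

If $L$ has the type of $L_0$, then by Lemma \ref{finite}(1),(2) some point of $Y(\A_L)$ has sum of invariants $\sum_wa_w=0$. So $L$ is not obstructed.

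Conversely, suppose that $Y(\A_L)^{\cA}$ contains a point. By Lemma \ref{finite}(3), this point assigns to each place $w'$ of $L$ above $v\in S$ a place $w|v$ of $L_0$ and a $K_v$-embedding $L_{0,w}\to L_{w'}$. Let $R_w$ be the product of the fields $L_{w'}$ assigned to $w$. It is an \'etale $L_{0,w}$-algebra, of some degree $r_w$ with $0\leq r_w\leq d$. The sum of the invariants of the point is
\[
\sum_wr_wa_w=\sum_{w\neq w_0}(r_w-r_{w_0})e_w=0 .
\]
As $N>d$, all $r_w$ are equal, and hence positive. By (F3), some field extension $L_1|L_0$ induces the algebras $R_w$. It has the type of $L$. Since $L_0\notin\cF$ we have $L_1\notin\cF$, and therefore $L\notin\cF$.
\end{proof}

\section{Examples for weak approximation with Brauer--Manin obstruction over prescribed extensions}

We now place finitely many data in the fibres of a morphism $X\to B$, where $X$ is a $3$-fold. The difficulty is to ensure that, over every $L$, the group $\Br(X_L)$ imposes on these fibres no condition beyond that of the data.

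\subsection{The base curve}

\begin{prop}\label{curve}
Let $n\geq1$. There is a smooth projective geometrically integral curve $C$ over $\Q$ of genus at least $2$, with two distinct rational points $c_0,c_1$, such that
\[
pr^\infty\bigl(C(\A_L)^{\Br}\bigr)=\{c_0,c_1\}
\]
for every number field $L$ with $[L:\Q]\leq n$.
\end{prop}

\begin{proof}
Let $E$ be the elliptic curve $y^2=x^3-4x$ over $\Q$. One has $E(\Q)\simeq(\Z/2)^2$, and its Tate--Shafarevich group over $\Q$ is finite by \cite{Rubin}; see \cite[\S4.5]{Liang}. The Cassels--Tate exact sequence \cite[\S6.2]{Sk} gives
\begin{equation}\label{CT}
pr^\infty\bigl(E(\A_\Q)^{\Br}\bigr)=E(\Q).
\end{equation}

Put $r=n+1$ and choose distinct points $c_0,c_1\in E^r(\Q)$. Let $\cH$ be a very ample sheaf on $E^r$ whose global sections surject onto its sections over every finite subscheme of $E^r_{\overline\Q}$ of length at most $2r+2$. Let $C$ be cut out by $r-1$ general sections of $\cH$ vanishing at $c_0$ and $c_1$. It is a smooth curve: away from $c_0,c_1$ by Bertini's theorem, and at these points because the differentials of the sections are general. As a complete intersection of ample divisors it is geometrically connected. By adjunction its genus is at least $2$.

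We claim that a general $C$ has the following property.
\begin{itemize}
\item[$(\star)$] Let $t\geq1$, let $z_1,\dots,z_t$ be distinct geometric points of $C\setminus\{c_0,c_1\}$, and let $m_1,\dots,m_t$ be positive integers with sum at most $n$. Then $\sum m_iz_i\notin E^r(\Q)$.
\end{itemize}
Indeed, fix $t$ and the $m_i$, for which there are finitely many choices. The tuples $(z_i)\in(E^r)^t$ with $\sum m_iz_i\in E^r(\Q)$ form a variety of dimension $r(t-1)$. If the $z_i$ are distinct and different from $c_0,c_1$, then passing through them imposes $t(r-1)$ independent linear conditions on the equations of $C$. Since $t(r-1)-r(t-1)=r-t>0$, the equations violating $(\star)$ are not Zariski dense. So we can choose $C$ over $\Q$ satisfying $(\star)$. The property asserts that certain $\Q$-schemes are empty, so it holds for points in any algebraically closed field of characteristic $0$.

Let $[L:\Q]\leq n$ and $(x_w)\in C(\A_L)^{\Br}$. For each place $p$ of $\Q$, use the group law to define
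\[
\tau_p=\sum_{w|p}\Tr_{L_w|\Q_p}(x_w)\in E^r(\Q_p).
\]
Let $\phi:E^r\to E$ be a projection, and let $\beta\in\Br(E)$ vanish at the origin. The push-forward to $E_{\Q_p}$ of $\sum_{w|p}([\phi(x_w)]-[0])$ is rationally equivalent to $[\phi(\tau_p)]-[0]$. Hence
\[
\sum_p\inv_p\beta(\phi(\tau_p))=\sum_w\inv_w\beta(\phi(x_w))=0 .
\]
By \eqref{CT}, $\tau_p\in E^r(\Q)$ for every prime $p$.

Now $\tau_p$ is the sum of $[L:\Q]$ points of $C(\overline{\Q}_p)$, namely the conjugates of the $x_w$ with $w|p$. Remove those equal to $c_0$ or $c_1$. The sum of the others is still in $E^r(\Q)$, so by $(\star)$ there are no others. Thus $x_w\in\{c_0,c_1\}$ for every finite $w$, and Proposition \ref{stoll} completes the proof.
\end{proof}

\subsection{A classifying variety}

\begin{prop}\label{classifying}
Let $(Y,F,\cA)$ be a datum, with $\cA$ of degree $N$. There are a geometrically integral projective $K$-variety $\overline U$, a smooth dense open subset $U$, and a closed immersion $\iota:Y\to U$ such that
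\begin{enumerate}
\item $\overline U\setminus U$ has codimension at least $4$, and $U(\CC)$ is simply connected for any embedding $K\subset\CC$;
\item $\cA$ is the pull-back of an Azumaya algebra $\cA_U$ of degree $N$ on $U_F$;
\item for every finite $L|K$, the set $Y(\A_L)^{\cA}$ is orthogonal to $\iota^*\Br(U_L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $Y$ into some $\PP^a$. Choose $j$ and $k\geq2N^2+2$ such that the vector bundle $\cA\otimes\cO(j)$ is generated by $k$ global sections.

For a central simple algebra $\cD$ of degree $N$ over a field, let $\PP(\cD^k)$ be the projective space of lines in $\cD^k$. Let $R(\cD)$ be the open subset of $k$-tuples that span $\cD$ as a vector space. Its complement has codimension $k-N^2+1$.

The group $\PGL_N$ acts on $\PP(\Mat_N^k)$ by conjugation. Let $\overline Q$ be the projective quotient over $K$ in the sense of geometric invariant theory. A nontrivial one-parameter subgroup has both positive and negative weights on $\Mat_N$, and a spanning tuple has a nonzero component in each weight. So the points of $R(\Mat_N)$ are stable. An element fixing such a point acts on $\Mat_N$ by a scalar and fixes the identity matrix, so it is trivial. Consequently $R(\Mat_N)$ is a $\PGL_N$-torsor over a smooth open subset $Q\subset\overline Q$; compare \cite[\S1]{Ekedahl}. Let $\cA_Q$ be the associated Azumaya algebra.

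The complement $\overline Q\setminus Q$ lies in the image of the semistable points outside $R(\Mat_N)$. Its codimension is therefore at least $(k-N^2+1)-(N^2-1)\geq4$. Moreover $Q(\CC)$ is simply connected, being the base of a fibre bundle with connected fibres and simply connected total space.

On the $\PGL_N$-torsor over $Y_F$ of trivialisations of $\cA$, the $k$ chosen sections define an equivariant morphism to $R(\Mat_N)$. It descends to an $F$-morphism $Y_F\to Q_F$ under which $\cA_Q$ pulls back to $\cA$. Put
\[
U=\Res_{F|K}(Q_F)\times\PP^a,\qquad \overline U=\Res_{F|K}(\overline Q_F)\times\PP^a .
\]
Let $\iota$ be given by the adjoint of this morphism and by the embedding $Y\subset\PP^a$. Let $\cA_U$ be the pull-back of $\cA_Q$ by the canonical map $U_F\to Q_F$. Then (2) holds. Geometrically $U$ is $Q^{[F:K]}\times\PP^a$, and similarly for $\overline U$, which gives (1).

Let $y\in Y(\A_L)^{\cA}$. For each field factor $L'$ of $L\otimes_KF$, fact (F2) gives a central simple $L'$-algebra $\cD_{L'}$ of degree $N$ whose completions are the algebras $\cA(y_{w'})$. Twisting our torsor by the class of $\cD_{L'}$ in $\mathrm H^1(L',\PGL_N)$ gives a morphism $R(\cD_{L'})\to Q_{L'}$. For a field $M\supset L'$, a point $z\in Q(M)$ lifts to an $M$-point of this twist if and only if $\cA_Q(z)\simeq\cD_{L'}\otimes_{L'}M$; see \cite[\S2.2]{Sk}. Hence every $\iota(y_w)$ lifts to an $L_w$-point along
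\[
R:=\prod_{L'}\Res_{L'|L}R(\cD_{L'})\times\PP^a\longrightarrow
\prod_{L'}\Res_{L'|L}Q_{L'}\times\PP^a=U_L .
\]
The variety $R$ is the complement of a closed subset of codimension at least $2$ in a smooth projective $L$-rational variety. By purity, $\Br(R)=\Br(L)$. So each class of $\Br(U_L)$ becomes constant on $R$, and (3) follows from the reciprocity law.
\end{proof}

\subsection{Construction of the 3-fold}\label{construction}

Fix $d\geq1$ and data $(Y_i,F_i,\cA_i)$ for $1\leq i\leq s$. We make two modifications, neither of which changes the fields that a datum obstructs.

First, we replace $Y_i$ by the disjoint union of two copies of itself, carrying the same algebra. Second, we put $F=\prod_jF_j$ and extend $\cA_i$ to $Y_{i,F}$ by matrix algebras over the factors $F_j$ with $j\neq i$. After tensoring with matrix algebras, all $\cA_i$ have the same odd degree $N$.

Let $Y_0=\Spec K$, with the algebra $\Mat_N$. Apply Proposition \ref{classifying} to $Y=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_s$, obtaining $\iota:Y\to U\subset\overline U$.

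Take $C$ as in Proposition \ref{curve} with $n=d[K:\Q]$, and put
\[
B=C_K^{s+4},\qquad \Lambda=\{c_0,c_1\}^{s+4}\subset B(K).
\]
By Faltings' theorem, $B(L)$ is finite for every finite $L|K$. By functoriality,
\begin{equation}\label{base}
pr^\infty\bigl(B(\A_L)^{\Br}\bigr)=\Lambda\qquad\text{if }[L:K]\leq d .
\end{equation}

Choose distinct points $P_0,\dots,P_s\in\Lambda$, and embed $Y$ into $B\times U$ by sending $y\in Y_i$ to $(P_i,\iota(y))$. Let $\sigma:\overline W\to B\times\overline U$ be the blow-up along $Y$. The open subset $W=\sigma^{-1}(B\times U)$ is smooth; let $\delta$ be its dimension. The exceptional divisor is $\Delta=\Delta_0\sqcup\dots\sqcup\Delta_s$, where $\Delta_i$ lies over $Y_i$. Since $\dim Y\leq2$, the fibres of $\Delta\to Y$ are projective spaces of dimension at least $\delta-3$. For a sufficiently ample sheaf $\cH$ on $B\times\overline U$, the sheaf $\sigma^*\cH\otimes\cO(-\Delta)$ is very ample. We use it to embed $\overline W$ in a projective space. It restricts to $\cO(1)$ on the fibres of $\Delta\to Y$, so these become linear subspaces.

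Let $X=\overline W\cap H$, where $H$ is a linear subspace of codimension $\delta-3$ defined over $K$. The $K$-points are Zariski dense in the complex Grassmannian, for a fixed embedding $K\subset\CC$. So we may require the following, all of which hold for general $H$.
\begin{itemize}
\item[-] $X$ avoids $\overline W\setminus W$ and the strict transforms of $\{P\}\times\overline U$ for $P\in\Lambda$. (These subsets have codimension at least $4$.)
\item[-] $X$ is smooth and geometrically integral of dimension $3$.
\item[-] $\Pi=X\cap\Delta_0$ is a plane in $\Delta_0\simeq\PP^{\delta-1}_K$.
\item[-] The conclusion of Proposition \ref{lefschetz} holds for $X(\CC)\subset W(\CC)$.
\end{itemize}
In particular, $X$ is projective and $X(K)\neq\emptyset$. Let $f:X\to B$ be the projection.

\begin{lem}\label{fibres}
For $P\in\Lambda\setminus\{P_0,\dots,P_s\}$, the fibre $f^{-1}(P)$ is empty. As a set, $f^{-1}(P_i)=X\cap\Delta_i$. The map $(X\cap\Delta_i)(M)\to Y_i(M)$ is surjective for every field $M\supset K$.
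\end{lem}

\begin{proof}
The first two assertions hold because $X$ avoids the strict transforms. The fibre of $\Delta_i$ over a point of $Y_i(M)$ is a linear space over $M$ of dimension at least $\delta-3$. Its intersection with $H$ is a nonempty linear space over $M$, so it has an $M$-point.
\end{proof}

\begin{lem}\label{brauer}
Let $L|K$ be finite.
\begin{enumerate}
\item Every torsor over $X_L$ under a finite $L$-group is the pull-back of a torsor over $B_L$.
\item If $B'\to B_L$ is finite \'etale and $X'=X_L\times_{B_L}B'$, then the map $\Br(B'\times_LU_L)\to\Br(X')$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the embedding $K\subset\CC$ to $\overline L$. The maps $X\to W\to B\times U\to B$ induce isomorphisms on the fundamental groups of complex points. This holds for the first by Proposition \ref{lefschetz}, for the second because it is a blow-up along a smooth centre, and for the third by Proposition \ref{classifying}(1). By the homotopy exact sequence, $X_L\to B_L$ induces an isomorphism of \'etale fundamental groups. This proves (1).

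Put $W'=W_L\times_{B_L}B'$. The pair $(W(\CC),X(\CC))$ is $3$-connected, hence so is its covering $(W'(\CC),X'(\CC))$, component by component. Therefore
\[
\mathrm H^j(W'_{\overline L},\mu_m)\longrightarrow\mathrm H^j(X'_{\overline L},\mu_m)
\]
is bijective for $j\leq2$ and all $m$. By the Hochschild--Serre spectral sequence, $\mathrm H^2(W',\mu_m)\to\mathrm H^2(X',\mu_m)$ is bijective. As $\Br(X')$ is torsion, the Kummer sequence shows that $\Br(W')\to\Br(X')$ is surjective. Finally, $W'$ is the blow-up of $B'\times_LU_L$ along a smooth centre of codimension at least $2$. By purity they have the same Brauer group.
\end{proof}

\subsection{Brauer--Manin obstruction over unobstructed fields}

\begin{prop}\label{fails}
Let $L|K$ be a finite extension, of any degree, which is not obstructed by at least one of the given data. Then $X(L)$ is not dense in $pr^T(X(\A_L)^{\et,\Br})$ for any finite $T\subset\Omega_L$.
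\end{prop}

\begin{proof}
Take $i\geq1$ and $(y_w)\in Y_i(\A_L)^{\cA_i}$. Choose distinct finite places $w_1,w_2\notin T$. Recall that $Y_i$ consists of two copies of one scheme, with the same algebra. So we may assume that $y_{w_1}$ lies on the first copy and $y_{w_2}$ on the second. By Lemma \ref{fibres}, lift $(y_w)$ to $x=(x_w)\in(X\cap\Delta_i)(\A_L)$.

We show that $x\in X(\A_L)^{\et,\Br}$. By Lemma \ref{brauer}(1), a torsor $X'\to X_L$ under a finite group comes from a torsor $B'\to B_L$. After twisting, we may assume that $P_i$ lifts to $P'\in B'(L)$. Then the points $x'_w=(x_w,P')$ form a lift of $x$ to $X'(\A_L)$. By Lemma \ref{brauer}(2), any $\beta\in\Br(X')$ comes from some $\gamma\in\Br(B'\times_LU_L)$. Let $\gamma_0\in\Br(U_L)$ be the restriction of $\gamma$ to $\{P'\}\times U_L$. Proposition \ref{classifying}(3) gives
\[
\sum_w\inv_w\beta(x'_w)=\sum_w\inv_w\gamma_0(\iota(y_w))=0,
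\]
as required.

Let $X_1$ and $X_2$ be the parts of $(X\cap\Delta_i)_L$ lying over the two copies. Let $X_3$ be the union of the fibres of $f$ over the finite set $B(L)\setminus\{P_i\}$. These are pairwise disjoint closed subsets of $X_L$, and their union contains $X(L)$. The conditions
\[
z_{w_1}\notin X_2\cup X_3,\qquad z_{w_2}\notin X_1
\]
on $(z_w)_{w\notin T}$ define an open neighbourhood of $pr^T(x)$ which contains no point of $X(L)$.
\end{proof}

\subsection{Brauer--Manin obstruction over obstructed fields}

\begin{prop}\label{holds}
Suppose that $[L:K]\leq d$ and that each of the given data obstructs $L$. Then
\[
pr^\infty\bigl(X(\A_L)^{\Br}\bigr)=\prod_{w\notin\infty_L}\Pi(L_w),
\]
and $X(L)=\Pi(L)$ is dense in this set.
\end{prop}

\begin{proof}
Let $x=(x_w)\in X(\A_L)^{\Br}$. By \eqref{base}, there is $P\in\Lambda$ with $f(x_w)=P$ for all finite $w$. By Lemma \ref{fibres}, $P=P_i$ for some $i$, and $x_w$ lies over a point $y_w\in Y_i(L_w)$ for every finite $w$.

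Suppose that $i\geq1$. Choose arbitrary points $y_w\in Y_i(L_w)$ at the archimedean places. Let $L'$ be a field factor of $L\otimes_KF$. By (F1), the image of $x$ in $X(\A_{L'})$ is orthogonal to the pull-back of $\cA_U$ to $X_{L'}$. At a finite place $w'$ of $L'$, the corresponding invariant is $\inv_{w'}\cA_i(y_{w'})$. At an archimedean place both invariants vanish, since $N$ is odd. Hence $(y_w)\in Y_i(\A_L)^{\cA_i}$, contrary to the hypothesis.

So $i=0$, and $x_w\in\Pi(L_w)$ for all finite $w$. The remaining assertions follow because $\Pi\simeq\PP^2_K$ has only constant Brauer classes over $L$ and satisfies weak approximation.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $\cF$ be an admissible family of extensions of a number field $K$. There is a smooth projective geometrically integral $3$-fold $X$ over $K$, with $X(K)\neq\emptyset$, such that for every finite extension $L|K$:
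\begin{itemize}
\item[-] if $L\in\cF$, then $X(L)$ is dense in $pr^\infty(X(\A_L)^{\Br})$;
\item[-] if $L\notin\cF$ and $T\subset\Omega_L$ is finite, then $X(L)$ is dense neither in $pr^T(X(\A_L)^{\et,\Br})$ nor in $pr^T(X(\A_L)^{\Br})$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d$ bound the degrees of the members of $\cF$, and carry out the construction of \S\ref{construction} with the data of Theorem \ref{data}. Apply Proposition \ref{holds} if $L\in\cF$. Otherwise apply Proposition \ref{fails} and the inclusion $X(\A_L)^{\et,\Br}\subset X(\A_L)^{\Br}$.
\end{proof}

\section{Remarks on related questions}

\subsection{The dimension}\label{sec-dim}

A curve with the properties of Theorem \ref{onlyK} would contradict Stoll's conjecture. We do not know whether there is such a surface. The Brauer group of a smooth projective scheme of dimension at most $1$ vanishes over $\overline K$, so the following observation shows that the surface of Proposition \ref{surface} cannot be replaced by a curve. This is why our method leads to dimension $3$.

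\begin{prop}
Let $Y$ be a projective $K$-scheme, and let $\mathcal B\subset\Br(Y)$ be a finite set of classes that vanish in $\Br(Y_{\overline K})$. If $Y(\A_K)^{\mathcal B}=\emptyset$, then $Y(\A_L)^{\mathcal B}=\emptyset$ for extensions $L|K$ of arbitrarily large degree.
\end{prop}

\begin{proof}
Let $K'|K$ be a finite extension that kills $\mathcal B$. Choose a nonempty finite set $S$ of places outside which the conclusion of (F4) holds for all classes of $\mathcal B$. If $Y(\A_K)=\emptyset$, include in $S$ a place where $Y$ has no point. For each $m\geq1$, fact (F3) gives a field $L$ with
\[
L\otimes_KK_v\simeq K_v\times(K'\otimes_KK_v)^m\qquad\text{for all }v\in S .
\]
Suppose that $y\in Y(\A_L)^{\mathcal B}$. Its components at the first factors are $K_v$-points of $Y$ for $v\in S$, so $Y(\A_K)\neq\emptyset$. All other components of $y$ have invariant $0$ for every class of $\mathcal B$. Completing these $K_v$-points arbitrarily outside $S$ therefore gives a point of $Y(\A_K)^{\mathcal B}$, a contradiction.
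\end{proof}

\subsection{Archimedean places}

As in \cite{Liang,Wu1,Wu2,Wu3}, the rational points of our varieties are not Zariski dense. The Brauer--Manin pairing is constant on connected components at archimedean places, so these places have to be omitted in the positive half of Theorem \ref{main}. It would be interesting to find a variety as in Theorem \ref{onlyK} for which $X(K)$ is dense in the whole of $X(\A_K)^{\Br}$.

\subsection{Other families}

Theorem \ref{main} does not list all answers to Question \ref{question}. For instance, \cite[\S5.1]{Liang} discusses varieties that acquire the property after an extension, so that the family is not closed under subextensions. We do not know which finite families occur once this closure condition is dropped.

\begin{thebibliography}{BPP+23}

\bibitem[BPP+23]{BPP} J.~Berg, C.~Pagano, B.~Poonen, M.~Stoll, N.~Triantafillou, B.~Viray, and I.~Vogt, \emph{Brauer--Manin obstructions requiring arbitrarily many Brauer classes}, arXiv:2309.05931.

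\bibitem[BCS26]{BCS} M.~Biswas, D.~C-Ramachandran, and B.~Samanta, \emph{On the vanishing of the Brauer--Manin obstruction for normic bundles}, arXiv:2607.25287.

\bibitem[CTPS16]{CTPS} J.-L.~Colliot-Th\'el\`ene, A.~P\'al, and A.~N.~Skorobogatov, \emph{Pathologies of the Brauer--Manin obstruction}, Math. Z. \textbf{282} (2016), 799--817.

\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Eke09]{Ekedahl} T.~Ekedahl, \emph{Approximating classifying spaces by smooth projective varieties}, arXiv:0905.1538.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HS14]{HS} Y.~Harpaz and A.~N.~Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 765--778.

\bibitem[Kam92]{Kamienny} S.~Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

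\bibitem[Lia18]{Liang} Y.~Liang, \emph{Non-invariance of weak approximation properties under extension of the ground field}, arXiv:1805.08851.

\bibitem[Poo10]{Poonen} B.~Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. \textbf{171} (2010), 2157--2169.

\bibitem[Rub87]{Rubin} K.~Rubin, \emph{Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication}, Invent. Math. \textbf{89} (1987), 527--559.

\bibitem[Sik13]{Siksek} S.~Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory \textbf{7} (2013), 765--793.

\bibitem[Sko01]{Sk} A.~N.~Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

\bibitem[Sto07]{Stoll} M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Vir23]{Viray} B.~Viray, \emph{Rational points on varieties and the Brauer--Manin obstruction}, arXiv:2303.17796.

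\bibitem[Wu21]{Wu2} H.~Wu, \emph{Non-invariance of the Brauer--Manin obstruction for surfaces}, arXiv:2103.01784.

\bibitem[Wu22a]{Wu1} H.~Wu, \emph{Non-invariance of weak approximation with Brauer--Manin obstruction}, arXiv:2203.09858.

\bibitem[Wu22b]{Wu3} H.~Wu, \emph{Non-invariance of weak approximation with Brauer--Manin obstruction for surfaces}, arXiv:2209.00893.

\end{thebibliography}

\end{document}
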